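\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\bn}[2]{\binom{#1}{\leq #2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A Short Proof of the Sberlo--Shpilka Bounds for Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sberlo and Shpilka bounded the number of codewords of small weight, and the number of biased codewords, in the binary Reed-Muller code with $m$ variables and degree $r$. They deduced that the code achieves capacity for random erasures when $r/m$ is a constant at most $1/50$, and for random errors when it is a constant at most $1/70$. They also showed that it tolerates nearly the largest possible amount of noise for degrees almost up to $m/2$.

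We give a short and self-contained proof of these results. Both weight bounds come from one entropy inequality. We reveal derivatives of a random codeword one at a time, and charge each derivative only for the uncertainty left by the previous ones. A greedy choice of directions makes the charges summable. The proof uses no nets and no recursion over weights, and neither weight bound depends on the other. The bounds are slightly stronger than the original ones, and give capacity up to degree $m/35$ for both channels.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

The Reed-Muller code $\RM(m,r)$ consists of the polynomials $f:\F_2^m\to\F_2$ of degree at most $r$, viewed as vectors of length $n=2^m$. Its dimension is $K=\bn{m}{r}=\sum_{i\le r}\binom mi$ and its rate is $R=K/n$. A basic question is how much random noise this code can correct. On the binary erasure channel (BEC) and the binary symmetric channel (BSC), a union bound reduces the question to counting the codewords of each weight.

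Kasami and Tokura \cite{KT} described the codewords of weight below twice the minimum distance. Kaufman, Lovett and Porat \cite{KLP} handled all weights for constant $r$, by approximating a sparse polynomial with a vote among its derivatives. Abbe, Shpilka and Wigderson \cite{ASW} extended their method to $r<m/4$ and proved that the code achieves capacity for $r=o(m)$. Ben-Eliezer, Hod and Lovett \cite{BHL} bounded the number of biased polynomials. Sberlo and Shpilka \cite{SS} sharpened the bounds in both regimes, and obtained the first capacity results for degree $\gamma m$ with a small constant $\gamma$.

For constant rate much more is now known. Reed-Muller codes achieve capacity on the BEC \cite{KKM} and on the BSC \cite{RP,AS}, and Samorodnitsky \cite{Sam} gave strong bounds on their weight distribution. These results concern a fixed channel, or have an error term $2^{o(n)}$, so they do not replace the weight bounds or the capacity theorems of \cite{SS} at vanishing rate. Closer to our approach, Rao and Sprumont \cite{RS} used entropy to show that a transitive linear code of dimension $K$ has at most $2^{h(\beta)K}$ words of relative weight $\beta$, where $h$ is the binary entropy function. For linear degrees below $m/2$ and small $\beta$, this is much weaker than the bound of \cite{SS}.

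To our knowledge, the existing proofs of the bounds of \cite{SS} all follow the original method (see the survey \cite{ASY}). This paper gives a simpler one. No result of the papers above is used in it.

\subsection{Our results}
\subsubsection{Weight distribution}

Throughout, $\log$ is to base $2$, and $\gamma=r/m$.

\begin{defn}
For $f:\F_2^m\to\F_2$ let $\wt(f)=\Pr_x[f(x)=1]$ and $\bias(f)=\E_x(-1)^{f(x)}=1-2\wt(f)$. Let $W_{m,r}(\beta)$ be the number of $f\in\RM(m,r)$ with $\wt(f)\le\beta$.
\end{defn}

We begin with small weights.

\begin{thm}\label{thm:low}
For all integers $1\le\ell\le r\le m$,
\[
\log W_{m,r}(2^{-\ell})\le(17\ell+24)\bn{m-\ell+1}{r-\ell+1}+17m^3 .
\]
\end{thm}

Theorem 1.2 of \cite{SS} gives the upper bound $17(c_\gamma\ell+d_\gamma)\gamma^{\ell-1}K+O(m^4)$, where $c_\gamma=\frac1{1-\gamma}\ge1$ and $d_\gamma=\frac{2-\gamma}{(1-\gamma)^2}\ge2$. Theorem~\ref{thm:low} implies it, because $\bn{m-\ell+1}{r-\ell+1}\le\gamma^{\ell-1}K$ by \eqref{eq:binom} below, and because $W_{m,r}(2^{-\ell})=1$ for $\ell>r$.

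The next bound concerns weights near $1/2$. Unlike its counterpart in \cite{SS}, it holds for every degree.

\begin{thm}\label{thm:bias}
For all integers $1\le r\le m$ and $\ell\ge1$ with $2\ell+3\le m$,
\[
\log W_{m,r}\Big(\frac{1-2^{-\ell}}2\Big)\le\bn mr-\bn{m-2\ell-3}{r}+m^2+1 .
\]
\end{thm}

For $\gamma<1/2$ and $\ell=o(m)$, it follows from \eqref{eq:binom} that the right-hand side is at most
\begin{equation}\label{eq:c}
(1-2^{-c})K+m^2+1,\qquad c=(2\ell+3)\log\frac1{1-r/(m-2\ell-2)}=O(\gamma\ell).
\end{equation}

\begin{remark}\label{rem:c}
Theorem 1.4 of \cite{SS} has the form \eqref{eq:c}, with error term $O(m^4)$ and under stronger hypotheses. Its proof yields $2^{-c}=\frac12(1-\frac r{m-t})^t$ for some $t\ge2\ell+4$, so \eqref{eq:c} is always at least as strong as what is proved there. Its statement abbreviates the exponent as $c=O\big(\frac{\gamma^2\ell+\gamma\log(1/(1-2\gamma))}{1-2\gamma}+\gamma\big)$. This follows from \eqref{eq:c} when $\gamma$ is bounded away from $0$, and also when $\ell$ is bounded. With an absolute implied constant, the abbreviation is false when $\gamma\to0$ and $\ell\to\infty$: the term $\gamma^2\ell$ has to be $\gamma\ell$. See Section~\ref{sec:lower}.
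\end{remark}

For completeness we also prove the two complementary estimates of \cite{SS}. The first item below strengthens their Theorem 1.7, and the second is their Theorem 1.6.

\begin{prop}\label{prop:extra}
Let $1\le\ell\le r\le m$ and $\epsilon>0$.
\begin{enumerate}
\item $\log W_{m,r}\big(\frac{1-2^{-\ell}}2\big)\ge\bn mr-\bn{m-\ell}r-1$.
\item A uniformly random $f\in\RM(m,r)$ has $|\bias(f)|>\epsilon$ with probability at most $2\exp(-2^r\epsilon^2/2)$.
\end{enumerate}
\end{prop}

\subsubsection{Capacity results for Reed-Muller codes}

As in \cite{ASW,SS}, a family of codes of rate $R\to0$ \emph{achieves capacity} for the BEC or the BSC if, for every fixed $\delta>0$, it recovers from the channel of that type whose capacity is $(1+\delta)R$.

\begin{thm}\label{thm:cap}
For every constant $0<\gamma\le1/35$, the code $\RM(m,\lceil\gamma m\rceil)$ achieves capacity for the BEC and for the BSC.
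\end{thm}

This contains Theorems 1.8 and 1.9 of \cite{SS}, which require $\gamma\le1/50$ and $\gamma\le1/70$ respectively.

\subsection{Reed-Muller codes under random noise}

At higher degrees we lose a factor $O(1/(1-2\gamma))$ in the capacity, as does the proof of Theorems 1.10 and 1.11 of \cite{SS}.

\begin{thm}\label{thm:noise}
Suppose that $\Omega(m)\le r<m/2$ and $R=o(1-2\gamma)$. Then $\RM(m,r)$ recovers from the BEC and the BSC of capacity $200R/(1-2\gamma)$. Consequently, for every $r\le\frac m2-\frac12\sqrt{m\ln m}$, the code corrects a fraction $1-o(1)$ of random erasures efficiently, and a fraction $\frac12-o(1)$ of random errors under maximum likelihood decoding.
\end{thm}

\subsection{Proof strategy}

The proof in \cite{SS} builds a net for the codewords of weight $2^{-j}$ from derivatives of order $j-1$. It bounds the number of codewords in a ball of the net by the weight distribution at the next scale, and multiplies these estimates over all $j\ge\ell$. Biased codewords need a second net, whose radius is then optimized against the first bound.

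We work instead with a uniformly random member $F$ of the set to be counted, and compute its entropy by the chain rule. We reveal derivatives of $F$ one after another, and maintain a weighted vote that predicts each value $F(x)$. A derivative ranges over a translation-invariant space. Its entropy is therefore at most the dimension of that space times the entropy of a typical single value, and the latter is small once the vote is accurate. This is Lemma~\ref{lem:main}. The first few derivatives cost their full dimension, and all the remaining ones together cost only a constant number of such units. In particular, we never change the order of differentiation or pass to another scale.

It remains to choose directions that improve the vote, and here a first moment argument suffices. For small weight, each derivative of order $\ell-1$ multiplies the loss of the vote by at most $23/24$. For biased codewords, each first order derivative squares the loss.

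Several ingredients come from earlier work.
\begin{itemize}
\item Voting with derivatives, and the product $\prod_i(1-2^{-i})$ in Lemma~\ref{lem:weak}, are due to \cite{KLP}. The dimension counts in Proposition~\ref{prop:der} are from \cite{ASW,SS}.
\item Averaging entropy over the translates of an information set is the argument of \cite{RS}. We apply it conditionally, to the derivatives.
\item The exponential loss and its greedy reduction are those of AdaBoost \cite{FS}. The squaring step is an analogue, for a fixed word, of Ar{\i}kan's identity $Z(W^+)=Z(W)^2$ \cite{Ari}.
\item Restricting to noise of typical weight before taking a union bound follows \cite{Pol,ASW,SS}. For the BSC, we replace the binomial estimates and the Taylor series computation of \cite{SS} by one application of Hoeffding's inequality.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:wd} proves the weight bounds, and Section~\ref{sec:noise} derives the decoding results for both channels together. Section~\ref{sec:disc} discusses what remains open.

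\section{Preliminaries}\label{sec:prelim}
\subsection{Reed-Muller codes}

The code $\RM(m,r)$ is invariant under invertible affine changes of variables, and its nonzero words have weight at least $2^{-r}$. We use Pascal's rule $\bn mr=\bn{m-1}r+\bn{m-1}{r-1}$.

A uniformly random subset of $[m]$ of size at most $r$ contains a given element with probability at most $r/m$. That is, $\bn{m-1}{r-1}\le\frac rm\bn mr$. Iterating this inequality, alone or together with Pascal's rule, gives
\begin{equation}\label{eq:binom}
\bn{m-k}{r-k}\le\Big(\frac rm\Big)^k\bn mr,\qquad
\bn{m-t}{r}\ge\Big(1-\frac r{m-t+1}\Big)^t\bn mr
\end{equation}
for $0\le k\le r\le m$ and $1\le t\le m-r$.

\subsection{Shannon's noise model}

The BEC erases each coordinate independently with probability $p$, and has capacity $1-p$. The BSC flips each coordinate independently with probability $p<1/2$, and has capacity $1-h(p)$. If $p=(1-\xi)/2$ and $\xi\to0$, then
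\begin{equation}\label{eq:h}
1-h(p)=(1+o(1))\,\frac{\xi^2}{2\ln2}.
\end{equation}
A code \emph{recovers} from the channel if, with probability $1-o(1)$ as $m\to\infty$, the transmitted word is the only codeword consistent with the output (BEC), or is the unique codeword closest to the output (BSC). In the first case it can be found efficiently by Gaussian elimination. If a code recovers from a channel, then so does every subcode.

\subsection{Discrete derivatives}

For $y\in\F_2^m$ let $\Delta_yf(x)=f(x)+f(x+y)$. Clearly $\wt(\Delta_yf)\le2\wt(f)$. For $Y=(y_1,\dots,y_k)$ let $\Delta_Y=\Delta_{y_k}\cdots\Delta_{y_1}$, which is the identity when $k=0$. Then
\begin{equation}\label{eq:sum}
\Delta_Yf(x)=\sum_{J\subseteq[k]}f\Big(x+\sum_{j\in J}y_j\Big).
\end{equation}
Call a linear space of functions $\F_2^m\to\F_2$ \emph{invariant} if it is closed under all translations $g(x)\mapsto g(x+u)$.

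\begin{prop}\label{prop:der}
Let $1\le r\le m$.
\begin{enumerate}
\item For $Y\in(\F_2^m)^k$ with $k\le r$, the space $\{\Delta_Yg:g\in\RM(m,r)\}$ is invariant and has dimension at most $\bn{m-k}{r-k}$.
\item For linearly independent $y_1,\dots,y_{t+1}$, the space
\[
\{\Delta_{y_{t+1}}g:\ g\in\RM(m,r),\ \Delta_{y_1}g=\dots=\Delta_{y_t}g=0\}
\]
is invariant and has dimension $\bn{m-t-1}{r-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Derivatives are linear and commute with translations, which gives invariance. If $Y$ is linearly dependent, then the terms of \eqref{eq:sum} cancel in pairs. For independent directions, change coordinates so that $\Delta_{y_i}$ is the partial derivative in $x_i$. The first space then consists of the polynomials of degree at most $r-k$ in $x_{k+1},\dots,x_m$. The second consists of those of degree at most $r-1$ in $x_{t+2},\dots,x_m$.
\end{proof}

All our directions will be chosen using the identity
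\begin{equation}\label{eq:avg}
\E_y\,\E_x\,[a(x)b(x+y)]=\E a\cdot\E b\qquad(a,b:\F_2^m\to\R),
\end{equation}
where $x$ and $y$ are uniform and independent, and $\E a$ stands for $\E_xa(x)$.

\subsection{Useful inequalities}

We write $H$ for Shannon entropy in bits. We use the chain rule, subadditivity, and the fact that conditioning does not increase entropy. We also use Gibbs' inequality: if $q$ is a probability distribution determined by $M$, then $H(B\mid M)\le\E\log(1/q(B))$. See \cite[Chapter 2]{CT}.

Hoeffding's inequality \cite{Hoe} says that for independent $N_i\in\{-1,1\}$, real $c_i$ not all zero, and $\tau>0$,
\begin{equation}\label{eq:hoef}
\Pr\Big[\sum_ic_i(N_i-\E N_i)\ge\tau\Big]\le\exp\Big(-\frac{\tau^2}{2\sum_ic_i^2}\Big).
\end{equation}

\section{Weight Distribution}\label{sec:wd}
\subsection{General technique}

We think of a function $S:\F_2^m\to\R$ as a vote, which predicts $f(x)=0$ where it is positive and $f(x)=1$ where it is negative.

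\begin{defn}
The loss of $S$ on $f$ is $\loss(S,f)=\E_x\exp\big(-(-1)^{f(x)}S(x)\big)$.
\end{defn}

The following lemma bounds the cost of revealing one more derivative, given information $M$ from which a good vote can be computed.

\begin{lem}\label{lem:main}
Let $F:\F_2^m\to\F_2$, $Y\in(\F_2^m)^k$ and $M$ be jointly distributed random variables with finite ranges, where $k\ge0$. Suppose that
\begin{enumerate}
\item[(i)] $M$ determines a vote $S$, and $\loss(S,F)\le z$ always holds;
\item[(ii)] each value of $(M,Y)$ confines $\Delta_YF$ to one coset of an invariant space of dimension at most $d$.
\end{enumerate}
Then
\[
H(Y,\Delta_YF\mid M)\le km+d\cdot\min\{1,2^{k+1}z\}.
\]
\end{lem}
\begin{proof}
Put $G=\Delta_YF$. Condition on a value of $(M,Y)$, and write $H'$ for entropy under this conditioning. The space in (ii) has an information set $I$, that is, a set of at most $d$ points whose values determine a member of the space. By invariance, each translate $I+u$ is an information set too. Hence $H'(G)\le\sum_{x\in I}H'(G(x+u))$ for every $u$. Averaging over $u$, and then using \eqref{eq:sum} and subadditivity, we get
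\[
H'(G)\le d\cdot\E_xH'(G(x))\le d\cdot2^k\,\E_xH'(F(x)).
\]
Also $H'(G)\le d$. Averaging over $(M,Y)$ and dropping $Y$ from the conditioning on the right gives
\[
H(G\mid M,Y)\le d\cdot\min\{1,\,2^k\,\E_xH(F(x)\mid M)\}.
\]
For each $x$, the numbers $q(b)=1/\big(1+\exp(-(-1)^bS(x))\big)$ form a distribution on $b\in\F_2$ that is determined by $M$. Gibbs' inequality and the bound $\log(1+u)\le2u$ give $\E_xH(F(x)\mid M)\le2\,\E\,\loss(S,F)\le2z$. Finally, $H(Y\mid M)\le km$.
\end{proof}

\subsection{Weight distribution for small weights}

A sparse function correlates with one of its high order derivatives, however the points are weighted.

\begin{lem}\label{lem:weak}
Let $\wt(f)\le2^{-k-1}$ and let $a:\F_2^m\to\R$ be positive. Then some $Y\in(\F_2^m)^k$ satisfies
\[
\E\big[a\cdot(-1)^{f+\Delta_Yf}\big]\ge\tfrac27\,\E a .
\]
\end{lem}
\begin{proof}
We choose $y_1,\dots,y_k$ in turn. Let $g_0=f$, $g_{j+1}=\Delta_{y_{j+1}}g_j$ and $c_j=\E[a\cdot(-1)^{f+g_j}]$, so that $c_0=\E a$. Since $\wt(g_j)\le2^{j-k-1}$, we have $\bias(g_j)\ge1-2^{j-k}$. By \eqref{eq:avg}, the average of $c_{j+1}$ over all choices of $y_{j+1}$ is $c_j\cdot\bias(g_j)$. So we can choose $y_{j+1}$ with $c_{j+1}\ge(1-2^{j-k})c_j$. Then
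\[
\frac{c_k}{c_0}\ge\prod_{i\ge1}(1-2^{-i})\ge\frac12\cdot\frac34\cdot\frac78\cdot\Big(1-\sum_{i\ge4}2^{-i}\Big)=\frac{147}{512}>\frac27.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $k=\ell-1$. To each $f\in\RM(m,r)$ of weight at most $2^{-\ell}$ we assign tuples $Y_1,Y_2,\ldots\in(\F_2^m)^k$ as follows. Given $Y_1,\dots,Y_t$, put
\[
S_t=\ln\tfrac43\cdot\sum_{i=1}^t(-1)^{\Delta_{Y_i}f},\qquad a_t=\exp\big(-(-1)^fS_t\big),
\]
and obtain $Y_{t+1}$ from Lemma~\ref{lem:weak} with $a=a_t$. Writing $\sigma=(-1)^{f+\Delta_{Y_{t+1}}f}$, we have
\[
a_{t+1}=a_t\cdot\big(\tfrac34\big)^{\sigma}=a_t\cdot\big(\tfrac{25}{24}-\tfrac7{24}\sigma\big),
\qquad\text{so}\qquad\E a_{t+1}\le\tfrac{23}{24}\,\E a_t .
\]
As $a_0=1$, this gives $\loss(S_t,f)=\E a_t\le(23/24)^t$. Note that $(23/24)^{17}<1/2$.

Now let $F$ be uniform among these $f$, and let $M_t=(Y_i,\Delta_{Y_i}F)_{i\le t}$, which determines $S_t$. Put $d=\bn{m-k}{r-k}$. Lemma~\ref{lem:main} and Proposition~\ref{prop:der}(1) give
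\[
H(M_{t+1}\mid M_t)\le km+d\cdot\min\{1,2^\ell(23/24)^t\}.
\]
The minima with $t<17\ell$ sum to at most $17\ell$, and the others sum to at most $\sum_{i\ge0}(23/24)^i=24$.

Stop at $T=17(m+1)$, when the loss is at most $2^{-m-1}$. Lemma~\ref{lem:main}, applied with the empty tuple and the space of all functions, gives $H(F\mid M_T)\le2^m\cdot2\cdot2^{-m-1}=1$. By the chain rule,
\[
\log W_{m,r}(2^{-\ell})=H(F)\le(17\ell+24)d+Tkm+1 .
\]
Since $k\le m-1$, we have $Tkm+1\le17m^3$.
\end{proof}

\subsection{Weight distribution for small bias}

Here we reveal first order derivatives and let their whole span vote.

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Let $\epsilon=2^{-\ell}$. To each $f\in\RM(m,r)$ with $\bias(f)\ge\epsilon$ we assign a basis $y_1,\dots,y_m$ of $\F_2^m$ as follows. Given $y_1,\dots,y_t$ with span $V_t$, put
\[
S_t(x)=\epsilon\sum_{v\in V_t}(-1)^{f(x)+f(x+v)},\qquad
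a_t(x)=\exp\big(-(-1)^{f(x)}S_t(x)\big)=\prod_{v\in V_t}\exp\big(-\epsilon(-1)^{f(x+v)}\big).
\]
By \eqref{eq:avg}, the average over $y$ of $\E_x[a_t(x)a_t(x+y)]$ is $(\E a_t)^2$. For $y\in V_t$ this quantity equals $\E[a_t^2]\ge(\E a_t)^2$. Thus, if $t<m$, some $y\notin V_t$ makes it at most $(\E a_t)^2$, and we take this $y$ as $y_{t+1}$. Then $a_{t+1}(x)=a_t(x)a_t(x+y_{t+1})$, so $\E a_{t+1}\le(\E a_t)^2$. Initially,
\[
\E a_0=\cosh\epsilon-\bias(f)\sinh\epsilon\le\cosh\epsilon-\epsilon\sinh\epsilon\le1-\epsilon^2/2\le e^{-\epsilon^2/2}.
\]
Therefore $\loss(S_t,f)=\E a_t\le\exp(-2^{t-2\ell-1})$.

Now let $F$ be uniform among these $f$, and let $M_t=(y_i,\Delta_{y_i}F)_{i\le t}$. Then $M_t$ determines $F$ up to adding a codeword $g$ with $\Delta_{y_1}g=\dots=\Delta_{y_t}g=0$. Such a $g$ is constant on the cosets of $V_t$, so $M_t$ determines $S_t$. Lemma~\ref{lem:main} with $k=1$ and Proposition~\ref{prop:der}(2) give
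\[
H(M_{t+1}\mid M_t)\le m+\bn{m-t-1}{r-1}\cdot\min\{1,4\exp(-2^{t-2\ell-1})\}.
\]
The minima with $t\ge2\ell+2$ sum to at most $4\sum_{j\ge1}e^{-2j}<1$, and their binomial coefficients are at most the one for $t=2\ell+2$. Moreover $H(F\mid M_m)\le1$, since $M_m$ determines $F$ up to an additive constant. By the chain rule and Pascal's rule,
\[
H(F)\le m^2+1+\sum_{t=0}^{2\ell+2}\bn{m-t-1}{r-1}=m^2+1+\bn mr-\bn{m-2\ell-3}r .\qedhere
\]
\end{proof}

\subsection{Lower bound and concentration}\label{sec:lower}

This subsection is not used in the rest of the paper.

\begin{proof}[Proof of Proposition~\ref{prop:extra}]
(1) The codewords that vanish on $A=\{x:x_1=\dots=x_\ell=0\}$ form a space of dimension $\bn mr-\bn{m-\ell}r$. This space contains the indicator of the complement of $A$, which has degree $\ell$. Adding that indicator splits the space into pairs whose weights sum to $1-2^{-\ell}$. One member of each pair has weight at most $(1-2^{-\ell})/2$.

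(2) The argument is essentially that of \cite{SS}. Adding to $f$ an independent, uniformly random function $g$ of $x_1,\dots,x_r$ does not change its distribution. For fixed $f$, the bias of $f+g$ is a sum of $2^r$ numbers of absolute value at most $2^{-r}$, with independent uniform signs. Apply \eqref{eq:hoef}.
\end{proof}

We can now justify the last claim of Remark~\ref{rem:c}. Fix $\gamma<1/2$ and $\ell$, and let $m\to\infty$. Almost all subsets of $[m]$ of size at most $\gamma m$ have size $(\gamma-o(1))m$, so $\bn{m-\ell}r/K\to(1-\gamma)^\ell$. By Proposition~\ref{prop:extra}(1), any upper bound of the form $(1-2^{-c})K+O(m^4)$ must have $c\ge\gamma\ell$ for large $m$. With $\ell=\lceil1/\gamma\rceil$ and $\gamma$ small, this rules out $c=O(\gamma^2\ell+\gamma)$.

\section{Reed-Muller codes under random erasures and errors}\label{sec:noise}

One condition on the weight distribution suffices for both channels. Let $\phi(\beta)=\beta/(1-\beta)$ for $\beta\le1/2$, and $\phi(\beta)=1$ for $\beta\ge1/2$. Note that $\phi(\beta)\ge\beta$.

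\begin{lem}\label{lem:dec}
Let $\Omega(m)\le r\le m/2$, and let $D=D(m)\ge1$ satisfy $DR=o(1)$. Suppose that for all large $m$ and all $2^{-r}\le\beta\le1/2$,
\begin{equation}\label{eq:cond}
\log W_{m,r}(\beta)\le D\,\phi(\beta)K+17m^3 .
\end{equation}
Then for every fixed $\delta>0$, the code $\RM(m,r)$ recovers from the BEC and the BSC of capacity $(1+\delta)DR$.
\end{lem}
\begin{proof}
Put $s=(1+\delta/2)DK$. Inequality \eqref{eq:cond} holds trivially for $\beta>1/2$. Nonzero codewords have at most $2^m$ different weights, each at least $2^{-r}$. Hence
\begin{equation}\label{eq:union}
\sum_{0\ne f\in\RM(m,r)}2^{-s\,\phi(\wt(f))}\le2^{\,m+17m^3-\frac\delta22^{-r}K}=o(1),
\end{equation}
because $K\ge\binom{2r}r\ge4^r/(2r+1)$ and $r=\Omega(m)$. For each channel we exhibit an event of probability $1-o(1)$ with the following property: the probability that it occurs and that a given $f\neq0$ of weight $\beta$ causes a failure is at most $2^{-s\phi(\beta)}$. The lemma then follows from \eqref{eq:union}.

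\paragraph{Erasures.}
The number of surviving coordinates is binomial with mean $(1+\delta)DK\to\infty$. By Chebyshev's inequality it is at least $s$ with probability $1-o(1)$. Decoding fails only if some nonzero codeword $f$ vanishes on all the survivors. Given their number $u\ge s$, the survivors form a uniformly random set of size $u$. So $f$ vanishes on them with probability at most $(1-\beta)^s\le2^{-s\phi(\beta)}$. The last step is clear for $\beta\ge1/2$. For $\beta<1/2$ it is the inequality $\log w\ge w-1$ at $w=1/(1-\beta)\in[1,2]$.

\paragraph{Errors.}
Let $N_x=-1$ if coordinate $x$ is flipped and $N_x=1$ otherwise, and let $\xi=\E N_x$. Define $\zeta>0$ by $s=\zeta^2n/(2\ln2)$. By \eqref{eq:h}, the ratio $\xi/\zeta$ tends to a constant greater than $1$. As $\zeta^2n\to\infty$, Chebyshev's inequality shows that $\sum_xN_x\ge\zeta n$ with probability $1-o(1)$.

Decoding fails only if $\sum_xf(x)N_x\le0$ for some nonzero codeword $f$, whose values we now read as the real numbers $0$ and $1$. If both inequalities hold, then $\beta<1$ and
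\[
\sum_x(\beta-f(x))N_x\ge\beta\zeta n .
\]
The coefficients $\beta-f(x)$ sum to $0$, and their squares sum to $\beta(1-\beta)n$. By \eqref{eq:hoef}, this event has probability at most
\[
\exp\Big(-\frac{\zeta^2n}2\cdot\frac\beta{1-\beta}\Big)=2^{-s\beta/(1-\beta)}\le2^{-s\phi(\beta)}.\qedhere
\]
\end{proof}

To verify \eqref{eq:cond}, we use Theorem~\ref{thm:low} in the following form. If $2^{-\ell-1}<\beta\le2^{-\ell}$ with $1\le\ell\le r$, then by \eqref{eq:binom},
\begin{equation}\label{eq:lin}
\log W_{m,r}(\beta)\le4(17\ell+24)\Big(\frac{2r}m\Big)^{\ell-1}\beta K+17m^3 .
\end{equation}

\subsection{Reed-Muller codes achieve capacity for the BEC and the BSC}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Here $r/m\le1/35+o(1)$ and $R=o(1)$. By Lemma~\ref{lem:dec}, it suffices to prove \eqref{eq:cond} for every constant $D>1$.

If $\beta\le1/8$, use \eqref{eq:lin}, in which $\ell\ge3$. The coefficient of $\beta K$ decreases with $\ell$. At $\ell=3$ it is at most $\frac{1200}{1225}+o(1)<1$.

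If $\beta>1/8$, write $\beta=(1-\epsilon)/2$, so that $0\le\epsilon<3/4$ and $\phi(\beta)=1-\frac{2\epsilon}{1+\epsilon}$. When $D\phi(\beta)\ge1$ there is nothing to prove. Otherwise $\epsilon$ is bounded below in terms of $D$, so the integer $\ell\ge1$ with $2^{-\ell}\le\epsilon<2^{1-\ell}$ is bounded. Since $1/35<0.03$, Theorem~\ref{thm:bias} and \eqref{eq:binom} give, for large $m$,
\[
\log W_{m,r}(\beta)\le(1-0.97^{2\ell+3})K+m^2+1 .
\]
It remains to check that $\frac{2\epsilon}{1+\epsilon}\le0.97^{2\ell+3}$. The left side is at most $6/7$ for $\ell=1$, at most $2/3$ for $\ell=2$, and at most $2^{2-\ell}$ for $\ell\ge3$. The right side is at least $\frac67\cdot0.94^{\ell-1}$, which is large enough in each case.
\end{proof}

\subsection{Reed-Muller codes of degrees \texorpdfstring{$(1/2-o(1))m$}{(1/2-o(1))m}}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
We have $17\ell+24\le41\ell$ and $\ell(2\gamma)^{\ell-1}\le\sum_{i<\ell}(2\gamma)^i\le1/(1-2\gamma)$. So \eqref{eq:lin} gives \eqref{eq:cond} with $D=164/(1-2\gamma)$, and Lemma~\ref{lem:dec} proves the first claim.

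For the second claim, by passing to subcodes it suffices to treat $r=\lfloor\frac m2-\frac12\sqrt{m\ln m}\rfloor$. Then $1-2\gamma\ge\sqrt{(\ln m)/m}$, while \eqref{eq:hoef} gives $R\le m^{-1/2}$. Thus the code recovers from channels of capacity $200R/(1-2\gamma)\le200/\sqrt{\ln m}=o(1)$. Their erasure probability is $1-o(1)$, and their error probability is $\frac12-o(1)$.
\end{proof}

\section{Discussion}\label{sec:disc}

The proofs of Theorems~\ref{thm:low} and~\ref{thm:bias} apply unchanged to any coset of $\RM(m,r)$. The same bounds therefore hold for the number of codewords in an arbitrary Hamming ball of the given radius.

For $r=m$ and fixed $\ell$ we have $\log W_{m,m}(\beta)=(h(\beta)+o(1))2^m$ at the weights in question. So neither the factor $\ell$ in Theorem~\ref{thm:low} nor the coefficient $2$ of $\ell$ in Theorem~\ref{thm:bias} can be improved for all degrees at once. For $r<m/2$, the gap between $2\ell+3$ in Theorem~\ref{thm:bias} and $\ell$ in Proposition~\ref{prop:extra} remains, as it does in \cite{SS}.

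We have not tried to optimize the constant $1/35$. By Lemma~\ref{lem:dec}, capacity for every constant $\gamma<1/2$ would follow from \eqref{eq:cond} with $D$ arbitrarily close to $1$. We do not know whether that inequality holds in the whole range.

\begin{thebibliography}{KKM+17}

\bibitem[AS23]{AS}
E.~Abbe and C.~Sandon.
A proof that Reed-Muller codes achieve Shannon capacity on symmetric channels.
In \emph{FOCS}, 2023. arXiv:2304.02509.

\bibitem[ASW15]{ASW}
E.~Abbe, A.~Shpilka and A.~Wigderson.
Reed-Muller codes for random erasures and errors.
\emph{IEEE Trans. Inform. Theory}, 61(10):5229--5252, 2015.

\bibitem[ASY21]{ASY}
E.~Abbe, A.~Shpilka and M.~Ye.
Reed-Muller codes: theory and algorithms.
\emph{IEEE Trans. Inform. Theory}, 67(6), 2021. arXiv:2002.03317.

\bibitem[Ari09]{Ari}
E.~Ar{\i}kan.
Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels.
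\emph{IEEE Trans. Inform. Theory}, 55(7):3051--3073, 2009.

\bibitem[BHL12]{BHL}
I.~Ben-Eliezer, R.~Hod and S.~Lovett.
Random low-degree polynomials are hard to approximate.
\emph{Computational Complexity}, 21(1):63--81, 2012.

\bibitem[CT06]{CT}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem[FS97]{FS}
Y.~Freund and R.~E. Schapire.
A decision-theoretic generalization of on-line learning and an application to boosting.
\emph{J. Comput. System Sci.}, 55(1):119--139, 1997.

\bibitem[Hoe63]{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58(301):13--30, 1963.

\bibitem[KT70]{KT}
T.~Kasami and N.~Tokura.
On the weight structure of Reed-Muller codes.
\emph{IEEE Trans. Inform. Theory}, 16(6):752--759, 1970.

\bibitem[KLP12]{KLP}
T.~Kaufman, S.~Lovett and E.~Porat.
Weight distribution and list-decoding size of Reed-Muller codes.
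\emph{IEEE Trans. Inform. Theory}, 58(5):2689--2696, 2012.

\bibitem[KKM+17]{KKM}
S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, E.~\c{S}a\c{s}o\u{g}lu and R.~Urbanke.
Reed-Muller codes achieve capacity on erasure channels.
\emph{IEEE Trans. Inform. Theory}, 63(7):4298--4316, 2017.

\bibitem[Pol94]{Pol}
G.~Poltyrev.
Bounds on the decoding error probability of binary linear codes via their spectra.
\emph{IEEE Trans. Inform. Theory}, 40(4):1284--1292, 1994.

\bibitem[RS24]{RS}
A.~Rao and O.~Sprumont.
A criterion for decoding on the binary symmetric channel.
\emph{Adv. Math. Commun.}, doi:10.3934/amc.2024007. arXiv:2202.00240.

\bibitem[RP24]{RP}
G.~Reeves and H.~D. Pfister.
Reed-Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity.
\emph{IEEE Trans. Inform. Theory}, 70, 2024. arXiv:2110.14631.

\bibitem[Sam18]{Sam}
A.~Samorodnitsky.
An upper bound on $\ell_q$ norms of noisy functions.
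arXiv:1809.09696, 2018.

\bibitem[SS20]{SS}
O.~Sberlo and A.~Shpilka.
On the performance of Reed-Muller codes with respect to random errors and erasures.
In \emph{SODA}, 2020. Theorem numbers refer to arXiv:1811.12447 (November 2018).

\end{thebibliography}
\end{document}
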